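\documentclass[reqno]{amsart}
\usepackage{amssymb,enumitem}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\inv}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\ind}{\mathrel{\raise0.2ex\hbox{\ooalign{\hidewidth$\vert$\hidewidth\cr\raise-0.9ex\hbox{$\smile$}}}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Products of conjugates]{Products of conjugates in the automorphism groups of order and tournament expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

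\begin{abstract}
Let $G$ be the automorphism group of an order or tournament expansion of a nontrivial homogeneous structure with free amalgamation, and let $g\neq\id$. We show that every element of $G$ is a product of four conjugates of $g$ and $g\inv$. The number four is optimal for every order expansion. For expansions of the bounded rational Urysohn space we determine the number of conjugates up to an additive constant, and for expansions of the random poset we bound it uniformly. Any finite number of orders and hypertournaments may be added at once.
\end{abstract}

\maketitle

\section{Introduction}

Many homogeneous structures have a simple automorphism group. For such a group $G$ one wants to know how quickly a conjugacy class generates it. For $g\neq\id$, let $N(g)$ be the least $N$ such that every element of $G$ is a product of at most $N$ conjugates of $g$ and $g\inv$.

For the random graph, Truss proved $N(g)\le5$ in \cite{Tru85} and $N(g)\le3$ in \cite{Tru03}. Macpherson and Tent \cite{MT} proved simplicity for all nontrivial transitive structures with free amalgamation, and Tent and Ziegler \cite{TZ} obtained $N(g)\le16$ for these. In \cite{TZb} they showed that $N(g)\le2^9m$ for an isometry of the bounded Urysohn space which moves some point by at least $1/m$. The group of the random poset is simple by Glass, McCleary and Rubin \cite{GMR}.

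Calderoni, Kwiatkowska and Tent \cite[Theorem 1.3]{CKT} proved simplicity for the order expansions of these three kinds of structures, and for the tournament expansions of the first two. Li \cite{Li} independently treated order expansions in the case of free amalgamation. Several independent orders are considered in \cite{Li,Mei}, and generic hypertournaments by Bernert, Sullivan, Winkel and Yang \cite{BSWY}. The method descending from \cite{TZ} replaces $g$ by a better element of its normal closure and then applies Baire category to products of this element. Each of these steps multiplies the number of conjugates. Here we solve the equation $g_n^{f_n}\cdots g_1^{f_1}=\id$ directly.

\begin{definition}
The \emph{free fusion} of finitely many Fra\"iss\'e limits with disjoint amalgamation, in disjoint relational languages, is the Fra\"iss\'e limit of the finite structures whose reducts lie in the respective ages. We call the given structures its \emph{factors}. An \emph{expansion} $\MM^*$ of $\MM$ is a free fusion of $\MM$ with finitely many copies of $(\QQ,<)$ and finitely many generic hypertournaments. It is \emph{proper} if at least one factor is added.
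\end{definition}

An $r$-hypertournament, $r\ge2$, selects on each $r$-element set one of the two orbits of the alternating group on its enumerations. Thus the order and tournament expansions of \cite{CKT} are proper expansions. We call a free amalgamation class \emph{nontrivial} if some related tuple has two distinct entries. Urysohn spaces have diameter $1$ throughout.

\begin{theorem}\label{thm:main}
Let $\MM^*$ be a proper expansion of $\MM$ and let $\id\ne g\in G=\Aut(\MM^*)$.
\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]
\item If $\MM$ is the limit of a nontrivial free amalgamation class, then every element of $G$ is a product of two conjugates of $g$ and two conjugates of $g\inv$. So $N(g)\le4$.
\item If $\MM$ is the bounded rational Urysohn space and $\delta=\sup_x d(x,gx)$, then
\[1/\delta\le N(g)\le 1/\delta+5.\]
\item If $\MM$ is the random poset, then $N(g)\le32$.
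\end{enumerate}
The bound in \textup{(1)} is attained by some $g$ whenever one of the factors is an order, and for every expansion of the generic triangle-free graph.
\end{theorem}

This contains the main theorem of \cite{CKT}. It removes the transitivity assumption made there in case (1), and it includes the tournament expansion of the random poset. We do not know the best additive constant in (2), nor whether $32$ can be replaced by $4$ in (3). The proof also improves the bounds of \cite{TZ,TZb} for structures that are not expanded.

\begin{corollary}\label{cor}
The bound $N(g)\le4$ holds for the limit of every nontrivial transitive free amalgamation class, for the generic hypertournaments, and for the free fusion of two or more orders. The estimate in Theorem~\ref{thm:main}\textup{(2)} holds in the isometry group of the complete bounded Urysohn space.
\end{corollary}

For general $\MM$ we lower the eight conjugates of \cite[Theorem 1.5]{CKT} to four, with no compatibility assumption on $g$. We do assume that the element to be represented is \emph{diffuse}, meaning that it moves some realisation of every non-algebraic type over a finite set. Under the mild hypotheses of Lemma~\ref{lem:diffuse}, every nontrivial automorphism is diffuse.

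\begin{theorem}\label{thm:max}
Let $\MM^*$ be an expansion of a structure $\MM$ with a stationary independence relation. If $g\in\Aut(\MM^*)$ moves maximally, then every diffuse automorphism is a product of two conjugates of $g$ and two conjugates of $g\inv$.
\end{theorem}

The proofs have two parts. In Section~\ref{sec:criterion} we describe a construction in which the factors can be handled separately, define what it means for a factor to have a \emph{strategy}, and prove the following criterion.

\begin{theorem}\label{thm:criterion}
Let $n\ge5$ and let $g_1,\dots,g_n\in G=\Aut(\MM^*)$ be diffuse. If every factor of $\MM^*$ has a strategy for this tuple, then $g_n^{f_n}\cdots g_1^{f_1}=\id$ for some $f_j\in G$ with $f_n=\id$.
\end{theorem}

In Section~\ref{sec:strategies} we find the strategies. The results above are deduced in Section~\ref{sec:main}.

\section{Background and definitions}

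Throughout, $\MM^*$ is an expansion of $\MM$ with universe $M$, and $G=\Aut(\MM^*)$. We compose maps from right to left and put $g^a=a\inv ga$. We write $AB$ for $A\cup B$, and $\Fix(A)$ for the pointwise stabiliser of $A$. Types are over finite sets and, unless a tuple is displayed, in one variable. By disjoint amalgamation, a type over $A$ is non-algebraic if and only if it says $x\notin A$, and
\begin{itemize}[leftmargin=2pc]
\item[$(*)$] given one non-algebraic type in each factor, infinitely many elements of $M$ realise all of them.
\end{itemize}

\begin{lemma}\label{lem:diffuse}
Every $g\in G\setminus\{\id\}$ is diffuse in each of the following cases:
\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]
\item some factor is a hypertournament;
\item some factor is an order, and another factor $\mathbf N$ has an element $a$ such that for every $b\neq a$ there is a tuple $\bar c$ avoiding $a,b$ with $\tp_{\mathbf N}(a\bar c)\neq\tp_{\mathbf N}(b\bar c)$.
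\end{enumerate}
Orders, the Urysohn space, the random poset and limits of nontrivial free amalgamation classes satisfy the condition on $\mathbf N$.
\end{lemma}

\begin{proof}
Suppose that $g$ fixes all realisations of a non-algebraic type $p$ over $X$.

(a) Let $r$ be the arity. If $a\notin X$ and $ga\ne a$, then $(*)$ gives $r-1$ realisations $\bar c$ of $p$ such that $(a,\bar c)$ and $(ga,\bar c)$ are oriented differently, which is absurd. So $g$ fixes $M\setminus X$. The same argument with $\bar c$ in $M\setminus X$ shows that $g$ fixes $X$.

(b) By $(*)$, $g$ fixes a dense subset of an interval, and hence the interval. If $b=ga\ne a$, then $(*)$ lets us choose $\bar c$ in this interval, which is absurd. So $g$ fixes all realisations of $\tp_{\mathbf N}(a)$. These are dense, so $g=\id$.

For the last assertion, in the case of free amalgamation let $a\bar c$ list the entries of a related tuple with at least two distinct entries, and take $\bar c$ free from $b$ over $a$. The other cases are clear.
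\end{proof}

A \emph{stationary independence relation} \cite{TZ} on $\MM$ is an invariant relation $A\ind_CB$ on finite sets, symmetric in $A$ and $B$, with the following properties. First, $A\ind_CBD$ holds if and only if $A\ind_CB$ and $A\ind_{CB}D$. Second, the type of any tuple over $C$ has a unique extension to $CB$ whose realisations are independent from $B$ over $C$. Uniqueness is called \emph{stationarity}. As algebraic closure is trivial, $A\ind_CB$ implies $A\cap B\subseteq C$.

Write $A\ind_{C;D}B$ if $A\ind_CDB$ and $AC\ind_DB$. The axioms give
\begin{equation}\label{eq:tuples}
A\ind_{C;D}B\ \text{ and }\ A'\ind_{CA;DB}B'\quad\Longrightarrow\quad AA'\ind_{C;D}BB'.
\end{equation}
We say that $g\in G$ \emph{moves maximally} if every non-algebraic type of $\MM^*$ over a finite set $X$ has a realisation $x$ with $x\ind_{X;gX}gx$, where independence refers to $\MM$. This is the notion of \cite{CKT} without its homogeneity clause. Such a $g$ is diffuse, and $g\inv$ moves maximally as well.

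We now define our finite approximations. Let $n\ge5$. The indices $j$ are read modulo $n$, so that $g_0=g_n$. The idea is to conjugate $g_j$ to $\lambda_j\lambda_{j-1}\inv$ for suitable bijections $\lambda_j$, which makes the product telescope.

\begin{definition}\label{def:stage}
A \emph{stage} for $\bar g=(g_j)$ consists of a finite set $X$, a finite structure $Y$, injections $\lambda_j\colon X\to Y$ with images $A_j$, embeddings $\eta_j\colon Y\to\MM^*$, and sets $B_j\subseteq Y$, such that:
\begin{enumerate}[label=(S\arabic*),leftmargin=2.5pc]
\item $\eta_j\lambda_j=g_j\eta_j\lambda_{j-1}$.
\item Each point of $Y$ lies in all the $A_j$, in exactly one of them, or in exactly two consecutive ones, and $B_j=A_{j-1}\cup A_j$. One exceptional point is allowed, the \emph{seed}, which lies in no $A_j$ and is added to exactly one $B_j$.
\item If $y\in Y\setminus B_j$, then $g_j^{\pm1}\eta_jy\notin\eta_jY$.
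\end{enumerate}
The \emph{core} is $\bigcap_jA_j$. The \emph{span} of $y$ is $\{j: y\in B_j\}$.
\end{definition}

The span of a point outside the core is a cyclic interval with at most three elements. Moreover,
\begin{equation}\label{eq:meet}
B_j\cap B_{j+1}=A_j,\qquad B_{j-1}\cap B_{j+1}=A_{j-1}\cap A_j,
\end{equation}
and any other two of the $B_j$ meet in the core.

\section{Proof of the criterion}\label{sec:criterion}

Enumerate $\ZZ/n\ZZ\times M$ as $(j_s,u_s)_{s\ge1}$. Starting from the empty stage $S_0$, we build stages $S_s$, for $\bar g$ when $s$ is even and for $\bar g\inv=(g_j\inv)$ when $s$ is odd. When describing one step, we write $\bar g$ for the tuple belonging to the current stage $S_{s-1}$, and we mark the data of $S_s$ with primes.

Draw a \emph{$j$-arrow} from $(x,j-1)$ to $(y,j)$ in $Y\times\ZZ/n\ZZ$ whenever $g_j\eta_jx=\eta_jy$. At most one arrow enters or leaves any vertex. We call the connected components \emph{tracks}. Each $t\in X$ gives a \emph{closed} track $\{(\lambda_jt,j)\}_j$, which we identify with $t$.

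\begin{lemma}\label{lem:tracks}
A track which is not closed is a single vertex or a single arrow. If it is a $j$-arrow from $(x,j-1)$ to $(y,j)$, then $x\in B_j\setminus B_{j-1}$ and $y\in B_j\setminus B_{j+1}$.
\end{lemma}

\begin{proof}
For any such arrow, $x,y\in B_j$ by (S3). If the arrow is not in a closed track, then $x\notin A_{j-1}$ and $y\notin A_j$. Hence $x\notin B_{j-1}$ and $y\notin B_{j+1}$ by \eqref{eq:meet}. By (S3), no arrow enters $(x,j-1)$ and none leaves $(y,j)$.
\end{proof}

Put $X'=Y$. Let $Y'$ be the set of tracks, and let $\lambda'_jy$ be the track of $(y,j)$. Define $\eta'_j$ on $B'_j=A'_{j-1}\cup A'_j$ by
\begin{equation}\label{eq:eta}
\eta'_j\lambda'_{j-1}=\eta_j,\qquad \eta'_j\lambda'_j=g_j\inv\eta_j.
\end{equation}
By the definition of the arrows, $\eta'_j$ is well defined and injective. If, for $j=j_s$, the $g_j$-orbit of $u_s$ misses $\eta_jY$, add a seed to $Y'$ and to $B'_j$, and let $\eta'_j$ send it to $u_s$. Now (S1) and (S2) hold for $\bar g\inv$.

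Give $B'_j$ the structure pulled back along $\eta'_j$. Since $\lambda'_j$ embeds $Y$ into both $B'_j$ and $B'_{j+1}$, these agree on $A'_j$. By \eqref{eq:meet}, any two of the $B'_j$ therefore agree on their intersection. Two tasks remain.

\begin{enumerate}[leftmargin=2pc]
\item[(A)] \emph{Amalgamation.} Find a structure on $Y'$ in the age of $\MM^*$ which induces all the $B'_j$.
\item[(P)] \emph{Placement.} For each $j$, extend $\eta'_j$ to an embedding of $Y'$, one point at a time. If $Z$ is the image so far, the next value $x$ must be \emph{fresh}, that is,
\[x\notin Z^\pm:=Z\cup g_jZ\cup g_j\inv Z\quad\text{and}\quad g_jx\neq x.\]
\end{enumerate}
Freshness gives (S3), so the result is a stage for $\bar g\inv$.

\begin{definition}
A \emph{strategy} of a factor is a rule which carries out (A) in the language of that factor and which, at each placement, names a non-algebraic type of that factor for $x$ to realise. This type must ensure that $\eta'_j$ remains an embedding for the factor. It must be possible to follow the rule forever, whichever fresh realisations are selected. The one factor $\MM$ is also allowed to select $x$ itself, among the fresh realisations of the types named by all the factors.
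\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Follow all the strategies at once. Fresh realisations exist by $(*)$, since $g_j$ is diffuse. We obtain maps $\lambda^s_j\colon Y_{s-1}\to Y_s$ and $\eta^s_j\colon Y_s\to M$ such that $\lambda_j^{s+1}\lambda_j^s$ is the inclusion $Y_{s-1}\subseteq Y_{s+1}$, and $\eta_j^{s+1}\lambda_{j-1}^{s+1}=\eta_j^s$. It follows that $\lambda^{s+2}_j$ extends $\lambda_j^s$ and that $\eta_j^{s+2}$ extends $\eta^s_j$.

Let $\lambda_j\colon X_\infty\to Y_\infty$ and $\eta_j\colon Y_\infty\to\MM^*$ be the unions over even $s$. Then $\lambda_j$ is a bijection, whose inverse is the union over odd $s$. By \eqref{eq:eta} and the alternation of signs, the sets $\eta_j^sY_s$ increase with $s$, and their union is invariant under $g_j^{\pm1}$. Because of the seeds it meets every $g_j$-orbit. So $\eta_j$ is an isomorphism. For $f_j=\eta_j\eta_0\inv\in G$, (S1) gives $g_j^{f_j}=\eta_0\lambda_j\lambda_{j-1}\inv\eta_0\inv$, and the product is trivial.
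\end{proof}

\section{Obtaining strategies}\label{sec:strategies}

In each subsection we work in the language of the factor under discussion. A hypertournament always has a strategy. In (A), orient the sets not contained in any $B'_j$ arbitrarily. In (P), ask only that $\eta'_j$ remain an embedding.

\subsection{Free amalgamation}

\begin{proposition}\label{prop:free}
For $n=5$, a factor with free amalgamation has a strategy for every tuple of diffuse automorphisms.
\end{proposition}

\begin{proof}
In (P), take $x$ free from $Z^\pm$ over $Z$. Thus every related tuple in $Z^\pm\cup\{x\}$ which contains $x$ lies in $Z\cup\{x\}$. Suppose that the current stage was obtained in this way. Call a point \emph{short} if its span has at most two elements.

\smallskip\noindent
\emph{Claim. If a related tuple of $B'_j$ contains points with spans $\{j-2,j-1,j\}$ and $\{j,j+1,j+2\}$, then it contains a short point.}

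We may assume that the seed does not occur. Write $g=g_j$ and $\eta=\eta_j$, and view the tuple in $\eta Y\cup g\inv\eta Y$. The two given points are a $(j-1)$-arrow ending in some $(y,j-1)$ and a $(j+1)$-arrow starting in some $(z,j)$. So the tuple contains $\eta y$ and $g\inv\eta z$, and $y,z\notin B_j$ by Lemma~\ref{lem:tracks}.

Among the $w\in Y\setminus B_j$ for which $\eta w$ or $g\inv\eta w$ occurs, take the one placed last, say over $Z$. All other entries lie in $Z\cup g\inv Z$. If $g\inv\eta w$ does not occur, freeness puts the tuple inside $\eta Y$, whereas $g\inv\eta z\notin\eta Y$ by (S3). If $\eta w$ does not occur, we apply $g$ and get $g\eta y\in\eta Y$, again contradicting (S3). So both $\lambda'_{j-1}w$ and $\lambda'_jw$ occur. As $w\notin B_j$, neither is closed or a $j$-arrow. If both were arrows, we would have $w\in B_{j-1}\cap B_{j+1}\subseteq B_j$. So one of them is a single vertex, which proves the claim.

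\smallskip
In (A), give $Y'$ the union of the relations of the $B'_j$. Call a substructure $I$ \emph{irreducible} if any two of its points occur together in a related tuple of $I$. Any other substructure is a free amalgam of two smaller ones. So it suffices to show that each irreducible $I$ lies in some $B'_j$. The spans of the points of $I$ meet pairwise. Suppose that they have no common element.

Assume first that $I$ has a short point. Its span cannot be a singleton, so say it is $\{1,2\}$. Some $a\in I$ has a span omitting $1$, and some $b\in I$ has a span omitting $2$. These spans meet $\{1,2\}$ and each other, so they are $\{2,3,4\}$ and $\{4,5,1\}$. A related tuple of $I$ containing $a$ and $b$ comes from $B'_4$. By the claim it contains a short point of $B'_4$. The span of this point misses $\{1,2\}$, a contradiction.

So $I$ has no short point. By the claim, the midpoints of the three-element spans in $I$ are pairwise equal or adjacent. Any one of these midpoints then lies in all the spans, again a contradiction.
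\end{proof}

\subsection{Stationary independence}

\begin{proposition}\label{prop:sir}
Let $n=5$. If $\MM$ has a stationary independence relation, $g_1,\dots,g_4$ move maximally and $g_5$ is diffuse, then $\MM$ has a strategy.
\end{proposition}

\begin{proof}
We maintain the conditions
\[B_1\ind_{A_1}B_2,\qquad B_3\ind_{A_3}B_4,\qquad \eta_jY\ind_{\eta_jB_j;\,g_j\eta_jB_j}g_j\eta_jY\quad(1\le j\le4).\]
Consider a placement for $j\le4$, and let $g$ be the $j$-th automorphism of the new stage. Let $E\supseteq Z^\pm$ contain the parameters of the types named by the other factors. As $g$ moves maximally, we can select $x$ realising these types and the required type over $Z$, with $x\ind_ZE$ and $x\ind_{E;gE}gx$. Then $x$ is fresh and $x\ind_{Z;gZ}gx$. So the last condition follows from \eqref{eq:tuples}.

For (A), let $K$ be the core of $Y'$. Let $C$ be the independent amalgam of $B'_1$ and $B'_2$ over $A'_1$. The sets $U=\lambda'_1B_1$ and $V=\lambda'_1B_2$ lie between $K$ and $A'_1$, and our conditions give
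\[U\ind_KV,\qquad A'_0\ind_UA'_1,\qquad A'_2\ind_VA'_1.\]
The first and third imply $A'_2\ind_KU$. The second, together with $A'_0\ind_{A'_1}A'_2$, implies $A'_0\ind_UA'_2$. Hence $A'_0\ind_KA'_2$ in $C$. In the same way $A'_2\ind_KA'_4$ in the independent amalgam $C'$ of $B'_3$ and $B'_4$ over $A'_3$.

Let $D$ be the independent amalgam of $B'_5\supseteq A'_4A'_0$ and $A'_2$ over $K$. The underlying sets satisfy $C\cap D=A'_0A'_2$ and $C'\cap(C\cup D)=A'_2A'_4$. By stationarity the structures agree on these sets. Two disjoint amalgamations now give $Y'$.
\end{proof}

\subsection{The Urysohn space}

Here $x\ind_ZE$ means that, for each $e\in E$, the distance $d(x,e)$ is the minimum of $1$ and the numbers $d(x,z)+d(z,e)$ for $z\in Z$. The following lemma refines \cite[Lemmas 2.1 and 2.2]{TZb} and uses their prolongation of a type.

\begin{lemma}\label{lem:gain}
Let $0<\eps\le1/2$ be rational, and let $g$ be an isometry which moves some point by at least $\eps$. Let $p$ be a non-algebraic type over $Z$, and let $E\supseteq Z\cup g\inv Z$ be finite. Then $p$ has a non-algebraic extension all of whose realisations $x$ satisfy $x\ind_ZE$ and
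\[d(x,gx)\ge\eps\quad\text{or}\quad d(x,gx)=d(x,z)+d(z,gx)\ \text{ for some }z\in Z.\]
In particular, every nontrivial isometry of $\MM$ is diffuse.
\end{lemma}

\begin{proof}
Let $d(a,ga)\ge\eps$. Any $y$ with $d(y,a)=1-\eps$ and $d(y,g\inv a)=1$ has $d(gy,a)=1$, and hence $d(y,gy)\geq\eps$. We can take such a $y$ independent from $E\cup gE$ over $a$. Replacing $a$ by $y$ twice, we may assume that $a$ has distance $1$ from $E\cup gE$. Then $a$ and $g\inv a$ have distance $1$ from $E$.

Let $q(e)$, for $e\in E$, be the distances given by the independent extension of $p$. Choose $y$ with $d(y,a)=1-\eps$, $d(y,g\inv a)=1$ and $d(y,e)=\min(1,q(e)+\eps)$. Extend $p$ by the conditions $d(x,e)=q(e)$, $d(x,y)=\eps$ and $x\ind_{Ey}gy$.

For a realisation $x$, put $D=\min_{z\in Z}(d(x,z)+d(z,gx))$, with $D=\infty$ if $Z=\emptyset$. Since $g\inv Z\subseteq E$, we have $d(z,gy)=\min(1,d(z,gx)+\eps)$ for $z\in Z$. Therefore $d(x,gy)\ge\min(2\eps,D+\eps)$, and so $\min(\eps,D)\le d(x,gx)\le D$.
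\end{proof}

\begin{proposition}\label{prop:metric}
Let $m\ge2$ and $n=m+5$. If the $g_j$ are diffuse and each of $g_1,\dots,g_{n-1}$ moves some point by at least $\eps=1/m$, then the Urysohn space has a strategy.
\end{proposition}

\begin{proof}
An \emph{edge} of a finite metric space is a pair of points at distance less than $1$ with no third point metrically between them. Any two points at distance less than $1$ are joined by a geodesic made of edges.

A \emph{route} in $Y$ is a sequence of pairs $(y,i)\in Y\times\ZZ$, with $y\in B_i$ outside the core, in which each step either changes the index $i$ by $\pm1$ or moves $y$ along an edge of $B_i$. Its length is the total length of these edges. This notion depends only on the spaces $B_i$. We maintain three conditions.
\begin{enumerate}[label=(U\arabic*),leftmargin=2.5pc]
\item The metric of $Y$ is the path metric of the edges of the $B_j$, truncated at $1$. In particular, each edge of $Y$ is an edge of some $B_j$.
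\item If $0<b-a\le n$, then a route from index $a$ to index $b$ has length at least $\min(1,(w-3)\eps)$. Here $w$ counts the integers strictly between $a$ and $b$ which are not divisible by $n$.
\item Each value $x$ of $\eta_j$ on $Y\setminus B_j$ was placed with $x\ind_ZZ^\pm\cup\{u,g_ju\}$, where $u$ is the point $u_s$ used in the next step. For $j\neq0$, it also satisfies the conclusion of Lemma~\ref{lem:gain} for $g_j$.
\end{enumerate}
Lemma~\ref{lem:gain} takes care of (U3). For $b-a=n$, the bound in (U2) is $1$.

\smallskip\noindent
\emph{The edges of $B'_j$.} Let $P_j$ consist of $\lambda'_{j-1}B_j\cup\lambda'_jB_j$ and the seed, if it lies in $B'_j$. We claim that an edge of $B'_j$ which is not contained in $A'_{j-1}$, $A'_j$ or $P_j$ has the form $\{\lambda'_{j-1}y,\lambda'_jy\}$ with $y\notin B_j$, and has length at least $\eps$ if $j\ne0$.

Indeed, consider a pair $\{\eta_jy,g_j\inv\eta_jy'\}$ with $y\neq y'$ which is not contained in any of the three sets. Apply the independence in (U3) to whichever of $y,y'$ was placed later, after translating by $g_j$ if this is $y'$. It shows that the pair has distance $1$ or has a point of $B'_j$ between its ends. The same argument excludes edges from the seed to points outside $P_j$. The bound on the length is the second half of (U3).

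\smallskip\noindent
\emph{Condition \textup{(U2)} for the $B'_j$.} First consider a route from index $a$ to index $b$ whose other indices lie strictly between $a$ and $b$, and suppose that none of the $w=b-a-1\geq1$ integers in this range is divisible by $n$. Represent each inner entry $(T,i)$, other than the seed, by a vertex $(y,\ell)$ of the track $T$ with \emph{level} $\ell\in\{i-1,i\}\subseteq\ZZ$. As $T$ is not closed, $y\notin A_\ell$. We obtain a walk in $Y\times\ZZ$ from level $a$ to level $b-1$, with three kinds of steps:
\begin{itemize}[leftmargin=2pc]
\item \emph{horizontal} steps along an edge of $Y$, at a fixed level;
\item \emph{vertical} steps between $(y,i-1)$ and $(y,i)$ with $y\notin B_i$, of length at least $\eps$;
\item \emph{jumps} between two elements of $B_i\times\{i-1,i\}$.
\end{itemize}
The jumps account for the edges in $P_i$ and for changes of representative. A passage through the seed counts as one jump.

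Call the part of the walk between two successive jumps a \emph{turn} if the first jump ends at its upper level and the second starts at its lower level. If there are $r$ turns, the jumps together raise the level by at most $r+1$. So there are at least $w-1-r$ vertical steps.

We show that every turn has length at least $1/2$. It leads from some $(y,i)$ with $y\in B_i$ to some $(y',i'-1)$ with $y'\in B_{i'}$. At a vertex $(v,\ell)$ of the turn, consider the set $\{k\in(\ell-n,\ell]:v\in B_k\}$. It is an interval of integers, because $v\notin A_\ell$, and a vertical step does not change it. By (U1), the horizontal steps therefore form a route in $Y$ from index $i$ to index $i'-n$. If $i'\le i$, this route has length at least $1$ by (U2). If $i'>i$, it has length at least $\min(1,(n-(i'-i)-5)\eps)$, and there are also at least $i'-i-1$ vertical steps. In either case the turn has length at least $(n-6)\eps=1-\eps\ge1/2$.

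Now take any route as in (U2). The integers counted by $w$ form at most two intervals, and each is crossed by a subroute of the kind just considered. If these have at least two turns in total, the length is at least $1$. Otherwise they have at least $w-3$ vertical steps. This proves (U2).

\smallskip\noindent
\emph{Amalgamation.} Define the metric on $Y'$ by (U1). We must check that a path of length less than $1$ between two points of $B'_j$ is no shorter than their distance in $B'_j$. Take copies $\tilde B_i$ of $B'_i$ for $i\in\ZZ$, and amalgamate each with the next over $A'_i$. The path lifts to the resulting metric space, starting in $\tilde B_j$ and ending in some $\tilde B_{j+kn}$. If it meets the core, we can translate its final part to get $k=0$. Otherwise it gives a route, and $k=0$ by (U2). The triangle inequality finishes the proof.
\end{proof}

\subsection{Orders}

Identify the order with $\QQ$, so that $G$ is a subgroup of the group $H$ of increasing homeomorphisms of $\RR$. With the compact-open topology, $H$ is Polish. Diffuse elements have nowhere dense fixed sets in $\RR$. Recall that two elements $f$ of $H$ are conjugate if their functions $\operatorname{sgn}(f-\id)$ agree up to reparametrisation by $H$.

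\begin{proposition}\label{prop:order}
If the $g_j$ are diffuse, $g_1=g_2=g$ and $g_3=g_4=g\inv$, then every order factor has a strategy.
\end{proposition}

We first solve the equation in $H$. A \emph{guide} for $\bar g$ is a family of maps $\Lambda_j,\Phi_j\in H$ with $\Phi_j\Lambda_j=g_j\Phi_j\Lambda_{j-1}$, such that the sets $D_j=\{t:\Lambda_{j-1}t=\Lambda_jt\}$ satisfy $D_j\cap D_{j+1}=\emptyset$. The sets $D_j$ and $F_j=\Lambda_jD_j$ are closed and nowhere dense. The next proof interleaves the intervals on which two conjugates move points, a familiar device for automorphisms of chains (cf.\ \cite{BD,Li}).

\begin{lemma}\label{lem:guide}
Under the hypotheses of Proposition~\ref{prop:order} there is a guide.
\end{lemma}

\begin{proof}
The map $\Phi_j$ exists as soon as $\Lambda_j-\Lambda_{j-1}$ has the sign function of $g_j-\id$, up to reparametrisation. A closed nowhere dense set can be moved off another one by an element of $H$. So we can choose $\Lambda_4,\dots,\Lambda_n=\Lambda_0$ successively, with the right signs and with $D_j\cap D_{j+1}=\emptyset$ for $5\le j<n$.

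Choose an increasing sequence $(q_k)_{k\in\ZZ}$, unbounded in both directions, such that $\sigma_k=\operatorname{sgn}(gq_k-q_k)$ is nonzero, constant for $k\le0$ and constant for $k\ge1$. Choose $\Lambda_2$ and $c>0$ so that $\Lambda_2-\Lambda_0$ and $\Lambda_2-\Lambda_4$ have sign $\sigma_0$ on $(-\infty,-c]$ and sign $\sigma_1$ on $[c,\infty)$. If $\sigma_0=\sigma_1$, let them have this sign everywhere.

Take compact intervals $\cdots<I_k<J_k<I_{k+1}<\cdots$ missing $D_0$, with $I_0<-c$ and $J_0>c$. Space them so that all values of $\Lambda_0$ and $\Lambda_2$ on one interval exceed all their values on the previous one by more than $2$. On $I_k$, let $\Lambda_1$ be increasing and within $\min(1,|\Lambda_2-\Lambda_0|/2)$ of $\Lambda_0$, and let the sign of $\Lambda_1-\Lambda_0$ copy that of $g-\id$ on $[q_k,q_{k+1}]$. For instance, use $\Lambda_0\circ((1-\tau)\id+\tau\tilde g)$, where $\tilde g$ is an affine conjugate of $g$ and $\tau>0$ is small. On $J_k$, similarly, let $\Lambda_1$ be close to $\Lambda_2$, and let $\Lambda_2-\Lambda_1$ copy the same signs.

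The pair of signs of $(\Lambda_1-\Lambda_0,\Lambda_2-\Lambda_1)$ is $(\sigma_{k+1},\sigma_k)$ at both ends of the gap after $I_k$. It is $(\sigma_{k+1},\sigma_{k+1})$ at both ends of the gap after $J_k$. These signs describe the open band between $\Lambda_0$ and $\Lambda_2$, or else the region above both or below both. So we can extend $\Lambda_1$ increasingly across each gap with constant signs. Both differences then have the sign function of $g-\id$, and $D_0\cap D_1=D_1\cap D_2=\emptyset$.

Finally, construct $\Lambda_3$ in the same way, with $\Lambda_4$ in place of $\Lambda_0$ and with intervals missing $D_2\cup D_5$.
\end{proof}

The \emph{graph} of a guide has a left and a right copy of $\RR$ as its vertices, and an edge labelled $j$ from the left vertex $t$ to the right vertex $\Lambda_jt$. For $t\in D_j$, the edges labelled $j-1$ and $j$ at $t$ form a \emph{double edge}. The maps
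\[\Lambda'_j=\Lambda_j\inv,\qquad\Phi'_j=\Phi_j\Lambda_{j-1}\]
form the \emph{dual} guide. It is a guide for $\bar g\inv$ and has the same graph with the sides exchanged.

A \emph{root} is either a rational vertex, or a double edge with labels $j-1,j$ whose right end is $\Phi_j\inv u$ for some $u\in M$ fixed by $g_j$. A guide is \emph{free} if distinct roots lie in distinct components, and each of these components is a tree when its root, if double, is counted as one edge. The dual of a free guide is free.

\begin{lemma}\label{lem:freeguide}
If a tuple of diffuse automorphisms has a guide, then it has a free guide.
\end{lemma}

\begin{proof}
The guides form a nonempty $G_\delta$ subset of $H^{2n}$. We show that a generic one is free.

Suppose that $f\in H$ moves $v$ and that $\beta\in H$ is supported in a small interval around $v$. Then $\beta f=\theta f\theta\inv$ for $\theta=\prod_{k\ge0}f^k\beta f^{-k}$. The map $\theta$ fixes all fixed points of $f$, and it tends to $\id$ as the interval shrinks. Since $f\beta=(f\beta f\inv)f$, a similar statement holds for $f\beta$. Apply this to the maps $\Lambda_j\Lambda_{j-1}\inv$. After small corrections of the $\Phi_i$, we get two ways of perturbing a guide.
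\begin{enumerate}[label=(\roman*),leftmargin=2pc]
\item If the edge labelled $j$ at the right vertex $v$ is not part of a double edge, replace $\Lambda_j$ by $\beta\Lambda_j$. Roots and double edges stay where they are.
\item If $v\in F_j$, so that $v\notin F_{j\pm1}$, replace $\Lambda_{j-1},\Lambda_j,\Phi_j$ by $\beta\Lambda_{j-1},\beta\Lambda_j,\Phi_j\beta\inv$. This moves $F_j$ by $\beta$ and leaves the other $F_i$ and all $D_i$ in place. Dually, we can move $D_j$.
\end{enumerate}

Fix $r\ge0$ and finitely many roots, the double ones being specified by their pairs $(j,u)$. Consider the paths of length at most $r$ which start at a vertex of one of these roots, do not begin with an edge of that root, and never use the same label twice in succession. Their endpoints depend continuously on the guide. So the following condition is open: the endpoints are pairwise distinct, and none lies on a double edge, except that the two ends of a double root lie on that root.

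This condition is also dense. For $r=0$ it is achieved by (ii), since the $D_i$ and $F_i$ are nowhere dense. Suppose it holds for $r$. The last edge of a path of length $r+1$ is then not double and is not used by the shorter paths. By (i) we can move its far end off any given closed nowhere dense set, without changing the finitely many other edges in question. This achieves the finitely many required inequalities one after another. The lemma follows by Baire's theorem.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
We maintain a free guide for the current tuple, and an identification of $X$ and $Y$ with sets of left and right vertices, such that:
\begin{itemize}[leftmargin=2pc]
\item $\Lambda_j$ extends $\lambda_j$ and $\Phi_j$ extends $\eta_j$;
\item $X\cup Y$ meets only components of roots, and meets each in a connected set;
\item if it meets the component of a double root, then $Y$ contains the right end of that root.
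\end{itemize}
Lemmas~\ref{lem:guide} and~\ref{lem:freeguide} provide this for the empty stage.

For the next stage we use the dual guide, and we identify the track of $(y,j)$ with $\Lambda_j\inv y$. This is well defined, since a $j$-arrow from $(x,j-1)$ to $(y,j)$ means exactly that $\Lambda_{j-1}\inv x=\Lambda_j\inv y$. It is also injective. A vertex of $X$ comes only from its closed track. By connectedness, any other left vertex has at most one neighbour in $Y$, and two edges to this neighbour form a double root, which gives an arrow. So the tracks become the neighbours of $Y$, and $\Phi'_j$ agrees with $\eta'_j$ on $A'_{j-1}\cup A'_j$.

We will adjust $\Phi'_j$ as follows. Suppose that $g_j$ moves $v\in\RR$ and that the orbit of $v$ misses a finite set $Z$. Choose an open interval $J\ni v$ whose translates $g_j^kJ$ are pairwise disjoint and miss $Z$. For $\beta$ supported in $J$, the map $\zeta=\prod_{k\in\ZZ}g_j^k\beta g_j^{-k}$ commutes with $g_j$, and it fixes $Z$ and the fixed points of $g_j$. Replacing $\Phi'_j$ by $\zeta\Phi'_j$ gives a guide with the same graph and roots. In this way we can change any one value of $\Phi'_j$ in $J$ to any other point of $J$, while keeping the values in $Z$.

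Suppose that a seed with value $u$ is added to $B'_j$. If $g_j$ fixes $u$, identify the seed with the left end of the corresponding double root. Its component has not been met, as $u\notin\eta_jY$. Otherwise take $J$ around $u$, with $Z=\eta'_j(A'_{j-1}\cup A'_j)$. Identify the seed with a rational left vertex $t$, in a component not yet met, such that $\Phi'_jt\in J$. Then adjust $\Phi'_j$ so that $\Phi'_jt=u$. In all cases the order that $Y'$ inherits from $\RR$ solves (A), and the last two conditions above persist.

For (P), let $t\in Y'\setminus B'_j$ be the next point and put $v=\Phi'_jt$. The neighbours $\Lambda_{j-1}t$ and $\Lambda_jt$ of $t$ lie outside $Y$. They are distinct, for otherwise $t$ would be the seed in $B'_j$. So the path through $t$ with alternating labels $j-1,j$ leaves the connected set $Y\cup Y'$ in both directions. As the component is a tree, it never returns. The left vertices of this path are mapped by $\Phi'_j$ onto the $g_j$-orbit of $v$. Hence $g_j$ moves $v$, and the orbit of $v$ misses the current image $Z$.

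Take $J\ni v$ as above, with rational endpoints, and name the type $x\in J$. Once $x$ has been selected, adjust $\Phi'_j$ so that $\Phi'_jt=x$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Given a diffuse $h$, apply Theorem~\ref{thm:criterion} to the tuple $(g,g,g\inv,g\inv,h\inv)$, using Propositions~\ref{prop:sir} and~\ref{prop:order}.
\end{proof}

For the random poset $(M,\prec)$ we use Theorem~\ref{thm:max}. Here $A\ind_CB$ means that $A\cap B\subseteq C$ and that any two comparable points of $A\setminus C$ and $B\setminus C$ have a point of $C$ between them. The second step of the next proof is modelled on the constructions of unbounded orbits in \cite{GMR,Li}.

\begin{lemma}\label{lem:poset}
If $\MM$ is the random poset and $g\in G$ is diffuse, then some product of eight conjugates of $g$ and $g\inv$ moves maximally.
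\end{lemma}

\begin{proof}
Call a type over $X$ \emph{extreme} if it puts $x$ above all of $X$ or below all of $X$.

\smallskip\noindent
\emph{Step 1. There are conjugates $\gamma,\gamma'$ of $g$ such that, for $f=\gamma'\gamma\inv$, every extreme type has a realisation $x\prec fx$.}

We apply Baire's theorem to the pair of conjugators. It suffices to treat one type $p$ over $X$ by conjugating given $\gamma,\gamma'$ with elements of $\Fix(W)$, where $W\supseteq X$ is finite. Say that $p$ puts $x$ above $X$; the other case is dual. Take a large finite set $Z\supseteq W\cup\gamma\inv W\cup\gamma'^{-1}W$, and extend $\gamma\inv p$ to a type $q$ over $Z$ which puts its variable above $Z$. We claim that $q$ has realisations $y\ne\gamma y$ and $y'\ne\gamma'y'$ such that
\begin{equation}\label{eq:signs}
\gamma'y'\prec y'\ \Rightarrow\ \gamma y\prec y,\qquad y\prec\gamma y\ \Rightarrow\ y'\prec\gamma'y'.
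\end{equation}
If $v\preceq gv$ for all $v$ above some finite set, then the same holds for $\gamma$ and $\gamma'$, and for large $Z$ any moved realisations will do. The same applies if $gv\preceq v$ for all such $v$. Otherwise there are $v,v'$ above $Z$ with $v\not\preceq\gamma v$ and $\gamma'v'\not\preceq v'$. By $(*)$, choose realisations $y\prec v$ and $y'\succ v'$ with $y\not\preceq\gamma v$ and $\gamma'v'\not\preceq y'$. Then $y\not\preceq\gamma y$ and $\gamma'y'\not\preceq y'$, which proves the claim.

After conjugating $\gamma'$ over $W$ we may assume that $y'=y$. The points $x=\gamma y$, $y$ and $z=\gamma'y$ all lie above $W$. By \eqref{eq:signs}, $\tp(z/Wy)$ is consistent with $x\prec z$. Conjugating $\gamma'$ over $Wy$, we obtain $x\prec z=fx$, and $x$ realises $p$.

\smallskip\noindent
\emph{Step 2. There is $\psi\in G$ such that $k=ff^\psi$ satisfies $kx\not\preceq x$ for all $x$.}

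We build $\psi$ by back-and-forth, keeping points $b_i\prec a_i$ which lie below and above the current domain. Start with the empty map and with $b_0\prec a_0=fb_0$. Let $e$ be the next point in an enumeration of $M$.

By Step 1 we can extend $\psi$ by $a_i\mapsto v$, where $e\prec v\prec fv$, and then by $c\mapsto fv$, where $e\prec c\prec fc$. Likewise we extend it by $b_i\mapsto v'$ and then by $c'\mapsto f\inv v'$, where $v',c'\prec e$, $v'\prec fv'$ and $c'\prec fc'$. Put $a_{i+1}=fc$ and $b_{i+1}=f\inv c'$. Finally add $e$ to the domain and the range. The points that this adds to the domain lie between $c'$ and $c$, so the construction continues.

We get $ka_i=a_{i+1}$ and $kfb_{i+1}=fb_i$. So each $x$ satisfies $k^{-i}a_0\prec x\prec k^ia_0$ for some $i$. If $kx\preceq x$, then $k^ia_0\prec k^{2i}x\preceq x$, a contradiction.

\smallskip\noindent
\emph{Step 3. For some conjugates $\gamma$ of $k$ and $\gamma'$ of $k\inv$, the product $\gamma'\gamma$ moves maximally.}

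Again it suffices to treat one non-algebraic type $p$ over $X$ by conjugating over a finite set $W$, which we may assume to contain $X$, $\gamma X$ and $\gamma'\gamma X$. Let $y$ realise $\gamma p$ and be independent from $W\cup\gamma W\cup\gamma'^{-1}W$ over $\gamma X$. Then $x=\gamma\inv y$ and $z=\gamma'y$ satisfy $x\ind_XW$ and $z\ind_{\gamma'\gamma X}W$. By Step 2, $y\not\preceq x$ and $y\not\preceq z$. Conjugating $\gamma'$ over $Wy$, we arrange that $z\ind_{Wy}x$. As $y$ is not between $x$ and $z$, this gives $x\ind_Wz$. Hence $x\ind_{X;\gamma'\gamma X}z$.
\end{proof}

\begin{proposition}\label{prop:lower}
If some factor of $\MM^*$ is an order, or if $\MM$ is the generic triangle-free graph, then $N(g)\ge4$ for some $g\ne\id$.
\end{proposition}

\begin{proof}
Suppose first that some factor is an order. If $\QQ$ is partitioned into intervals with irrational endpoints, then by $(*)$ and back-and-forth every order-preserving permutation of the intervals is induced by an element of $G$.

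Divide each interval $(\sqrt2+i,\sqrt2+i+1)$, for $i\in\ZZ$, into a $\ZZ$-indexed sequence of intervals, and let $g$ shift each sequence upwards. In $H$ we have $g\ge\id$, and the fixed set of $g$ is unbounded in both directions. In the same way we find $h\in G$ with $hx>x$ for $x<\sqrt2$ and $hx<x$ for $x>\sqrt2$. A product of conjugates of $g$ and at most one conjugate of $g\inv$ is pointwise at least some conjugate of $g\inv$. That conjugate has arbitrarily large fixed points, so the product is not $h$. Thus $h$ requires two conjugates of $g\inv$. Looking at $-\infty$, we see that it also requires two conjugates of $g$.

Now let $\MM$ be the triangle-free graph, with adjacency $\sim$. There is $g\in G$ with $x\sim gx$ for all $x$. Indeed, suppose that a finite partial isomorphism $g$ with this property is to be extended to $x$. For $a$ in its domain, $x\sim a$ implies $x\not\sim ga$, so the image of $x$ can be taken adjacent to $x$. This adjacency is automatic if $x$ is already in the range. The back step is symmetric. Choose $h\in G$ which fixes one point and maps another to a neighbour. Then $h$ is not trivial or conjugate to $g^{\pm1}$, and writing it as a product of two or three such conjugates would produce a triangle.
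\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
All nontrivial elements of $G$ are diffuse by Lemma~\ref{lem:diffuse}. The identity is $g\inv g\inv gg$, so let $h\neq\id$.

For (1), apply Theorem~\ref{thm:criterion} to $(g,g,g\inv,g\inv,h\inv)$, using Propositions~\ref{prop:free} and~\ref{prop:order}.

For (2), put $m=\lfloor1/\delta\rfloor+1\ge2$. Then $g$ moves some point by at least $1/m$. Apply Theorem~\ref{thm:criterion} to the tuple $(g,g,g\inv,g\inv,g,\dots,g,h\inv)$ of length $m+5$, using Propositions~\ref{prop:metric} and~\ref{prop:order}. This gives $N(g)\le m+4\le1/\delta+5$. Some element of $G$ moves a point by $1$, so $N(g)\ge1/\delta$ by the triangle inequality.

Part (3) follows from Lemma~\ref{lem:poset} and Theorem~\ref{thm:max}. The last assertion is Proposition~\ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
In the proof of (1), properness and nontriviality were used only to see that nontrivial automorphisms are diffuse. For the limit of a nontrivial transitive free amalgamation class, this holds by \cite[Corollary 2.10]{MT}; see also \cite[Section 5]{TZ}. Hypertournaments and fusions of orders are expansions of a pure set, and Lemma~\ref{lem:diffuse} applies to them.

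Let $g,h$ be nontrivial isometries of the complete bounded Urysohn space. By closing off in countably many steps, we find a countable $\QQ$-subspace $\Delta\ni1$ of $\RR$ and a countable dense $\langle g,h\rangle$-invariant subspace which is the Fra\"iss\'e limit of the finite metric spaces with distances in $\Delta\cap[0,1]$. Lemma~\ref{lem:gain} and Proposition~\ref{prop:metric} hold for this space with the same proofs, and the lemma shows that $g$ and $h$ are diffuse on it. So the proof of (2) applies, and the conjugators extend to the completion.
\end{proof}

\end{document}
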